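\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\M}{{\cal M}}
\newcommand{\E}{{\cal E}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\title{Gauge-Invariant Quantum Corrections to the Kerr Metric\\ through Fourth Order in Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We calculate the long range quantum correction, of order $G^2\hbar$, to the scattering of two Kerr black holes through fourth order in each spin, for arbitrary relative velocity and spin directions. Only on-shell amplitudes are used. Up to a change of coordinates, exactly one stationary correction to the Kerr metric reproduces the result for a spinless test body through second order in its velocity. We find this correction explicitly. It consists of a complex shift of the $1/r^3$ law together with averages of that law over the Kerr ring and disk. No stationary metric reproduces the next order in the velocity. We also obtain, to all orders in spin, the part of the test body amplitude that is proportional to the rapidity, and show that the quantum correction breaks the classical spin-shift symmetry.
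\end{abstract}

\section{Introduction}

In this paper we use the effective field theory of gravity \cite{don} to find how graviton loops modify the field of a rotating black hole at large distance. We first compute the quantum part of the one-loop scattering amplitude of two spinning bodies. We then take one of them to be a slow test body and read off the metric in which it moves.

Our starting point is the work of Bjerrum-Bohr, Donoghue and Holstein \cite{bdh}, who obtained quantum corrections to the Schwarzschild and Kerr metrics, through first order in spin, from the vertex and vacuum polarization diagrams. Holstein extended this to a source of spin one \cite{hol1}. These diagrams are not a gauge-invariant set, and a metric defined from the field equations alone depends on the gauge fixing and on the choice of field variables \cite{dm,kir2}. Dalvit and Mazzitelli proposed to use the quantum-corrected motion of a test body instead \cite{dm}. Khriplovich and Kirilin included more diagrams in the metric, but kept part of the box diagrams outside it \cite{kk}. For a spinless source, a different invariant construction based on field-dependent coordinates was given in \cite{frv}.

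The scattering amplitude has no such ambiguity. Without spin its quantum part is known both at threshold \cite{pot,kk,bdv} and relativistically (see \cite{jps}). The most complete result with spin that we know of is that of Holstein and Ross \cite{hr}, who found the spin-orbit, spin-spin and spin-one quadrupole terms at threshold; see also \cite{kir1}. The \emph{classical} part of the same amplitude is known at all velocities to fourth order in spin and beyond \cite{gov,cchk,bcjp}. Here we bring the quantum part to all velocities and to fourth order in each spin. This is the last order before contact terms that depend on the horizon enter the tree-level Kerr Compton amplitude \cite{bgkv,bcpss}.

The amplitude is given in Eq.~\eqref{eq:main}. For a source of mass $M$ and spin $\vec S=M\vec a$ it leads to $g_{\mu\nu}=g^{\rm Kerr}_{\mu\nu}+\delta g_{\mu\nu}$, with
\begin{align}
\delta g_{00}&=-\frac{G^2M\hbar}{\pi r^3}\left[\frac{41}{5}+\frac{a^2}{r^2}\,\frac{187-295\mu^2}{10}
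+\frac{a^4}{r^4}\,\frac{235-1050\mu^2+903\mu^4}{8}\right],\nonumber\\
\delta g_{0i}&=\frac{G^2\hbar}{\pi r^5}\left[\frac{96}{5}+12\,\frac{a^2}{r^2}\,(3-7\mu^2)\right](\vec S\times\vec r)_i,\nonumber\\
\delta g_{ij}&=-\frac{G^2M\hbar}{\pi r^3}\left[\frac{263}{15}+\frac{a^2}{r^2}\,\frac{247-435\mu^2}{10}
+\frac{a^4}{r^4}\,\frac{247-1218\mu^2+1155\mu^4}{8}\right]\delta_{ij}\nonumber\\
&\quad-\frac{16G^2M\hbar}{5\pi}\,D_iD_j\left[\frac1{r^3}+\frac{a^2(3-5\mu^2)}{4r^5}\right],
\label{eq:intro}
\end{align}
up to terms of order $a^5$. Here $\mu=\hat a\cdot\hat r$, $\vec D=\vec a\times\vec\nabla$, and the signature is $(+,-,-,-)$. The numbers $41/5$ and $96/5$ correspond to the known threshold potentials \cite{pot,kk,hr}. To our knowledge, the relativistic amplitude beyond linear order in spin and the complete metric are new.

\section{Review}

Consider the elastic scattering of bodies of masses $m_1,m_2$ and spins $m_1a_1,m_2a_2$. Let $q$ be the momentum transferred to body 2, and $t=q^2=-\vec q^{\,2}$. Terms in the amplitude that are analytic at $t=0$ give delta functions in coordinate space. The counterterms of the effective theory are of this kind. So is the real infrared divergence, which is the tree amplitude times a factor of order $Gt$. The long range force comes from the graviton pole and from the cut that begins at $t=0$ \cite{don}.

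At one loop the cut contains three kinds of term. One is the iteration of the tree amplitude required by $s$-channel unitarity, which includes the Coulomb phase. The second is odd in $\sqrt{-t}$ and contains the classical nonlinearity of general relativity. The third is the quantum logarithm, which we write as
\begin{equation}
\M_{\rm q}=-4G^2m_1^2m_2^2\,K\,\log\vec q^{\,2}.
\label{eq:defK}
\end{equation}
We use relativistically normalized states and set $\hbar=1$ except in final results. For slow bodies Eq.~\eqref{eq:defK} corresponds to the potential $V(\vec q)=G^2m_1m_2K\log\vec q^{\,2}$. The known value $K=41/5$ for spinless bodies at rest gives $V=-41G^2m_1m_2\hbar/(10\pi r^3)$.

Our task is to find $K$ in the limit of large masses, with $a_i$, $q$ and the relative velocity held fixed. As in \cite{hr}, any expansion in the velocity is made after this limit.

\section{Lowest order}

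Write the average of the initial and final momenta of body $i$ as $\bar m_iu_i$, where $u_i^2=1$ and $\bar m_i^2=m_i^2-t/4$. Then $u_i\cdot q=0$. We identify initial and final spin states by a pure boost, and take $a_i\cdot u_i=0$. The relative rapidity $\rho$ is defined by
\begin{equation}
\sigma=u_1\cdot u_2=\cosh\rho,\qquad p=\sinh\rho .
\end{equation}
Let $\hat v$ be the direction of motion of body 2 relative to body 1. The two rest frames are related by a boost along $\hat v$, which leaves $\vec q$ unchanged. With $\vec a_i$ measured in the rest frame of body $i$, define
\begin{equation}
\vec B_i=\vec a_i\times\vec q,\qquad \E_i=i\,\hat v\cdot\vec B_i=iB_i\cos\chi_i,
\end{equation}
where $\chi_i$ is the angle from $\hat v$ to $\vec B_i$ about $\vec q$. Up to contact terms, one-graviton exchange between Kerr black holes gives \cite{vines,gov2}
\begin{equation}
\M_{\rm tree}=\frac{16\pi Gm_1^2m_2^2}{\vec q^{\,2}}\cosh(2\rho+\E_1+\E_2).
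\label{eq:tree}
\end{equation}

Now let body 2 be a spinless test body, with $m_2\ll m_1=M$. In the rest frame of the source its four-velocity is $u=(\sigma,p\hat v)$. A stationary perturbation
\[
h_{\mu\nu}(\vec r)=\int\frac{d^3q}{(2\pi)^3}\,e^{i\vec q\cdot\vec r}\,h_{\mu\nu}(\vec q)
\]
changes the geodesic Lagrangian by $-m_2h_{\mu\nu}u^\mu u^\nu/(2\sigma)$. Multiplying by the normalization $4Mm_2\sigma$, we get the Born amplitude
\begin{equation}
\M=-2Mm_2^2\,h_{\mu\nu}(\vec q)\,u^\mu u^\nu,\qquad \hat v\cdot\vec q=0 .
\label{eq:born}
\end{equation}
For example, Eq.~\eqref{eq:tree} to first order in spin gives $h_{00}=-2GM/r$, $h_{ij}=h_{00}\delta_{ij}$ and $h_{0i}=2G(\vec S\times\vec r)_i/r^3$, which is the linearized Kerr metric.

The terms of order $p^0$, $p^1$ and $p^2$ in Eq.~\eqref{eq:born} determine the metric as far as it can be determined. Suppose that they vanish for every $\hat v\perp\vec q$. Taking the three orders in turn gives
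\begin{equation}
h_{00}=0,\qquad h_{0i}=q_i\zeta_0,\qquad h_{ij}=q_i\zeta_j+q_j\zeta_i
\label{eq:gauge}
\end{equation}
for some $\zeta_\mu(\vec q)$, and this is a time-independent change of coordinates. We therefore \emph{define} $\delta g_{\mu\nu}$ by requiring Eq.~\eqref{eq:born} to reproduce $\M_{\rm q}$ through order $p^2$:
\begin{equation}
\delta g_{\mu\nu}(\vec q)\,u^\mu u^\nu=2G^2M\,K\log\vec q^{\,2}+O(p^3).
\label{eq:match}
\end{equation}
The nonlinear terms of the Kerr metric and the second Born approximation are of order $G^2M^2$, so they do not enter this condition. Because $K$ is part of the $S$-matrix, the definition is independent of the gauge fixing and of the field variables.

\section{Loop corrections from the two-graviton cut}

We find $K$ from the discontinuity in $t$. This method is due to Feinberg and Sucher \cite{fs}, and was applied to spinless gravitational scattering in \cite{bdv,hol2}.

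Continue to small $t>0$ and to $\sigma=\cos\beta$ with $0<\beta<\pi$. The physical region is recovered by setting $\beta=i\rho$. In the frame $q=(\sqrt t,{\bf 0})$ the graviton momenta and the two velocities are
\begin{equation}
k_{1,2}=\tfrac12\sqrt t\,(1,\pm{\bf n}),\qquad u_i=(0,i{\bf e}_i),
\end{equation}
with ${\bf e}_1=(0,0,1)$ and ${\bf e}_2=(0,-\sin\beta,\cos\beta)$. Boldface denotes vectors in this frame. Let $\theta,\phi$ be the polar angles of $\bf n$, and put
\[
x_i={\bf e}_i\cdot{\bf n},\qquad \tau_i=\frac{\sqrt t}{2\bar m_i},\qquad
\beps=\hat{\boldsymbol\theta}+i\hat{\boldsymbol\phi}.
\]
The Compton amplitudes of a spinless body, for gravitons of equal and of opposite helicity, are \cite{bdv,hol2}
\begin{equation}
\M_{\rm eq}=\frac{8\pi G\,m^4/\bar m^2}{x^2+\tau^2},\qquad
\M_{\rm op}=\frac{8\pi G\,\bar m^2({\bf e}\cdot\beps)^4}{x^2+\tau^2},
\label{eq:compton0}
\end{equation}
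up to phases that cancel across the cut.

For a Kerr black hole the denominators are the same. In the heavy mass limit, and through fourth order in $a$, the numerators are multiplied by
\begin{equation}
F_{\rm eq}=e^{\pm a\cdot q},\qquad F_{\rm op}=e^{X},\qquad
X=a\cdot(k_1-k_2)-\frac{a\cdot\epsilon}{u\cdot\epsilon}\,u\cdot(k_1-k_2),
\label{eq:compton}
\end{equation}
where $\epsilon=(0,\beps)$ and the signs refer to the two equal helicity states \cite{ahh,gov,ahh2}. These amplitudes have been confirmed to this order by solving the Teukolsky equation \cite{bgkv,bcpss}. They are our only dynamical input. For body 2 both the momenta and the helicities are reversed, so the same expressions hold with $\beps\to\beps^*$.

Two-body phase space is $(8\pi)^{-1}\av{\cdots}$, where the brackets denote the average over $\bf n$. Including the factor $1/2$ for identical gravitons, unitarity gives
\begin{equation}
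\frac{{\rm Disc}_t\,\M}{2i}=\frac1{32\pi}\av{\sum_{\rm hel}\M_1\M_2}
=4\pi G^2m_1^2m_2^2\av{\frac{\cal N}{(x_1^2+\tau_1^2)(x_2^2+\tau_2^2)}} .
\label{eq:disc}
\end{equation}
At each order in spin, $\cal N$ is a polynomial in $k_1-k_2$ with coefficients rational in $t$. It is even in $k_1-k_2$ by Bose symmetry. Odd powers of $\sqrt t$ can therefore arise only from the denominators.

Some care is needed with the heavy mass limit, since the logarithm is suppressed by two powers of mass relative to the leading term of Eq.~\eqref{eq:disc}. Partial fractions give the expansion
\begin{equation}
\frac1{x^2+\tau^2}=\frac\pi\tau\Big[\delta(x)-\frac{\tau^2}{2}\delta''(x)+\ldots\Big]
+\Big[{\rm Pf}\,\frac1{x^2}-\tau^2\,{\rm Pf}\,\frac1{x^4}+\ldots\Big],
\end{equation}
where Pf is the Hadamard finite part and each bracket is even in $\tau$. The series for the two bodies may be multiplied, because the circles $x_1=0$ and $x_2=0$ cross transversally. There are three kinds of product.

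A delta function times a finite part is odd in $\sqrt t$. These are the square root terms, and they contain no logarithm.

A product of two delta functions is supported at ${\bf n}=(\pm1,0,0)$. There $d\Omega=dx_1dx_2/\sqrt{1-\sigma^2}$, so the coefficient of each covariant spin structure is a rational function of $\sigma$ divided by $\sqrt{1-\sigma^2}$. Such a term changes sign on circling the threshold $\sigma=1$.

In the product of two finite parts we use
\begin{equation}
{\rm Pf}\frac1{x_1^2}\;{\rm Pf}\frac1{x_2^2}
=\frac12\sum_\pm\frac1{(x_1\pm i0)^2(x_2\pm i0)^2}+\pi^2\delta'(x_1)\delta'(x_2).
\end{equation}
The last term is of the second kind. The average of the first is analytic at $\sigma=1$, as Eq.~\eqref{eq:feyn} shows. The terms of the second kind thus make up the whole $s$-channel discontinuity, which by unitarity is the iteration of the tree amplitude.

What remains has no inverse power of $\tau_i$, so in it we may replace $\cal N$ by its heavy mass limit. The $1/m$ corrections to the Compton amplitudes are not needed. The two opposite helicity states are exchanged by ${\bf n}\to-{\bf n}$ and contribute equally. Since ${\rm Disc}_t\log(-t)=-2\pi i$, we obtain
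\begin{equation}
K=\dav{\,\cosh[\vec q\cdot(\vec a_1+\vec a_2)]+W^4e^{X_1+X_2}\,},
\qquad W=({\bf e}_1\cdot\beps)({\bf e}_2\cdot\beps^*),
\label{eq:master}
\end{equation}
where
\begin{equation}
\dav{F}\equiv\frac12\sum_\pm\av{\frac{F}{(x_1\pm i0)^2(x_2\pm i0)^2}} .
\end{equation}

\section{The quantum amplitude}

It is useful to begin with spinless bodies at rest. Then $x_1=x_2=x$ and $W=1-x^2$. The finite part averages are
\begin{equation}
\av{x^n}=\frac1{n+1}\quad(n\ \text{even}),\qquad \av{x^n}=0\quad(n\ \text{odd}),
\label{eq:mom}
\end{equation}
for either sign of $n$. Hence
\begin{equation}
K=\av{\frac{1+(1-x^2)^4}{x^4}}=-\frac13+\frac{128}{15}=\frac{41}{5},
\label{eq:41}
\end{equation}
which is the known result. We shall see that spin acts quite differently on its two parts.

For general velocity, the equal helicity part requires only
\begin{equation}
\dav{1}=A'(\sigma)=\frac{p-\sigma\rho}{p^3},\qquad A(\sigma)\equiv\frac\rho p ,
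\label{eq:A}
\end{equation}
which is derived in Appendix A. A prime denotes $d/d\sigma$.

For the opposite helicity part we use the stereographic coordinate $\xi_1=e^{i\phi}\tan(\theta/2)$. Let $\xi_2$ be the same coordinate in the frame rotated about the $x$ axis so that its polar axis is ${\bf e}_2$. Write $a_i\cdot(k_1-k_2)={\bf b}_i\cdot{\bf n}$. The vector ${\bf b}_i$ is orthogonal to ${\bf e}_i$, and
\[
{\bf b}_i^2=(a_i\cdot q)^2-t\,a_i\cdot a_i=-B_i^2 .
\]
The $x$ axis is orthogonal to $u_1,u_2,q$, so the $x$ component of ${\bf b}_i$ continues to $\pm i\hat v\cdot\vec B_i$. In its own frame we thus have ${\bf b}_i=iB_i(\cos\chi_i,\sin\chi_i,0)$, up to signs common to the two bodies. Substitution in Eq.~\eqref{eq:compton} gives
\begin{equation}
X_1=\frac{iB_1}{2}\Big(\xi_1e^{-i\chi_1}+\frac{e^{i\chi_1}}{\xi_1}\Big),\qquad
X_2=\frac{iB_2}{2}\Big(\bar\xi_2e^{i\chi_2}+\frac{e^{-i\chi_2}}{\bar\xi_2}\Big).
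\label{eq:X}
\end{equation}
The common sign of the $\sin\chi_i$ drops out below. That of the $\cos\chi_i$ is fixed at ${\bf n}=(\pm1,0,0)$, where $W^4e^{X_1+X_2}=e^{\pm(4\rho+\E_1+\E_2)}$, as the iteration of Eq.~\eqref{eq:tree} requires.

The exponentials are now generating functions for Bessel functions, for example
\begin{equation}
e^{X_1}=\sum_j i^jJ_j(B_1)\,e^{-ij\chi_1}\,\xi_1^{\,j}.
\label{eq:bessel}
\end{equation}
Since $J_j=O(a^{|j|})$, only $|j|\le4$ is needed. The averages $f_{jk}=\dav{W^4\xi_1^{\,j}\bar\xi_2^{\,k}}$ are evaluated in Appendix A. They obey $f_{-j,-k}=f_{jk}$, and we arrive at
\begin{equation}
\boxed{\begin{aligned}
K={}&A'(\sigma)\cosh[\vec q\cdot(\vec a_1+\vec a_2)]\\
&+\sum_{j,k=-4}^{4}i^{j+k}f_{jk}(\rho)\,J_j(B_1)J_k(B_2)\cos(j\chi_1-k\chi_2).
\end{aligned}}
\label{eq:main}
\end{equation}
This holds through fourth order in each spin. The coefficients are elementary integrals,
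\begin{equation}
f_{jk}(\rho)=\frac{6}{\sinh^3\!\rho}\int_0^\rho d\gamma\,\sinh\gamma\,\sinh(\rho-\gamma)
\sum_{l=-4}^{4}w_l\,R_{jl}(\gamma)R_{kl}(\rho-\gamma).
\label{eq:fjk}
\end{equation}
Here $R_{jl}$ is defined by
\begin{equation}
\Big(\cosh\frac\gamma2+\xi\sinh\frac\gamma2\Big)^{4-j}\Big(\sinh\frac\gamma2+\xi\cosh\frac\gamma2\Big)^{4+j}
=\sum_lR_{jl}(\gamma)\,\xi^{4+l},
\label{eq:R}
\end{equation}
and the weights $w_l=w_{-l}=\av{(1+x)^{4-l}(1-x)^{4+l}/x^4}$ are
\begin{equation}
w_0=\frac{128}{15},\quad w_1=\frac{32}{15},\quad w_2=-\frac{64}{5},\quad
w_3=-\frac{96}{5},\quad w_4=\frac{256}{5}.
\label{eq:w}
\end{equation}

At threshold $f_{jk}=w_j\delta_{jk}$, so these five numbers give the static quantum potential of two Kerr black holes. In particular, the term bilinear in the spins is
\begin{align}
K_{a_1a_2}&=-\frac13(\vec a_1\cdot\vec q)(\vec a_2\cdot\vec q)-\frac{16}{15}\vec B_1\cdot\vec B_2\nonumber\\
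&=\frac{11(\vec a_1\cdot\vec q)(\vec a_2\cdot\vec q)-16\,\vec q^{\,2}\,\vec a_1\cdot\vec a_2}{15}.
\label{eq:ss}
\end{align}

\section{Quantum corrections to the metric}

We now set $a_2=0$ and drop the label on the source. With $f_j\equiv f_{j0}$,
\begin{equation}
K=A'\cosh(\vec a\cdot\vec q)+f_0J_0(B)+2\sum_{j=1}^4i^jf_jJ_j(B)\cos j\chi+O(a^5).
\label{eq:probe}
\end{equation}
In Appendix B we evaluate the $f_j$ by a second method, which does not use Eq.~\eqref{eq:fjk}. Let $C_j$ stand for $\cosh$ when $j$ is even and for $\sinh$ when $j$ is odd. Then
\begin{equation}
f_j=\big[C_j(4\rho)A\big]'+\frac{j^2}{p^2}\,C_j(3\rho)A+r_j,
\label{eq:fj}
\end{equation}
where
\begin{align}
r_0&=-\frac{138p^2+107}{15},& r_1&=-\frac{\sigma(86p^2+35)}{5p},\nonumber\\
r_2&=-\frac{166}{5}p^2-33-\frac4{p^2},& r_3&=-\frac{\sigma(46p^2+31)}{p},\nonumber\\
r_4&=-54p^2-85-\frac{16}{p^2}.
\label{eq:rj}
\end{align}
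The poles at $p=0$ cancel. Up to terms of order $p^5$,
\begin{align}
A'&=-\frac13+\frac{2}{15}p^2-\frac{8}{105}p^4,&
f_0&=\frac{128}{15}+\frac{128}{5}p^2+\frac{48}{7}p^4,\nonumber\\
f_1&=\sigma\Big(\frac{64}{5}p+\frac{48}{5}p^3\Big),&
f_2&=\frac{32}{5}p^2+\frac{176}{35}p^4,\nonumber\\
f_3&=\frac{16}{15}p^3,& f_4&=-\frac{16}{35}p^4 .
\label{eq:thr}
\end{align}

We insert these expansions in Eq.~\eqref{eq:match}, whose left side is
\[
(1+p^2)\,\delta g_{00}+2\sigma p\,\delta g_{0i}\hat v^i+p^2\,\delta g_{ij}\hat v^i\hat v^j .
\]
Writing $L=2G^2M\log\vec q^{\,2}$ and using $\cos\chi=\hat v\cdot\hat B$, we find
\begin{align}
\delta g_{00}(\vec q)&=L\Big[\frac{128}{15}J_0(B)-\frac13\cosh(\vec a\cdot\vec q)\Big],\nonumber\\
\delta g_{0i}(\vec q)&=\frac{64i}{5}L\,J_1(B)\hat B_i,\nonumber\\
\delta g_{ij}(\vec q)&=L\Big[\Big(\frac7{15}\cosh(\vec a\cdot\vec q)+\frac{256}{15}J_0(B)\Big)\delta_{ij}
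-\frac{64}{5}J_2(B)\,(2\hat B_i\hat B_j-\delta_{ij})\Big].
\end{align}
A solution of the matching condition therefore exists. By Eq.~\eqref{eq:gauge} it is unique up to a change of coordinates.

The Fourier transforms are given in Appendix C. Define
\begin{equation}
\Psi={\rm Re}\,\big[(\vec r-i\vec a)^2\big]^{-3/2}.
\end{equation}
Let $\Phi_0$ be the average of $|\vec r-\vec R|^{-3}$ over the Kerr ring $|\vec R|=a$, $\vec R\perp\vec a$. Let $\Phi_1$ be its uniform average over the disk bounded by the ring, and $\Phi_2$ its average over that disk with weight $2(1-R^2/a^2)$. Using $J_2=2J_1/B-J_0$ and restoring $\hbar$, we have, through order $a^4$,
\begin{equation}
\boxed{\begin{aligned}
\delta g_{00}&=-\frac{G^2M\hbar}{\pi}\Big[\frac{128}{15}\Phi_0-\frac13\Psi\Big],\\
\delta g_{0i}&=-\frac{G^2M\hbar}{\pi}\,\frac{32}{5}D_i\Phi_1,\\
\delta g_{ij}&=-\frac{G^2M\hbar}{\pi}\Big[\Big(\frac7{15}\Psi+\frac{64}{15}\Phi_0+\frac{64}{5}\Phi_1\Big)\delta_{ij}
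+\frac{16}{5}D_iD_j\Phi_2\Big].
\end{aligned}}
\label{eq:metric}
\end{equation}
Expanding in $a/r$ gives Eq.~\eqref{eq:intro}.

The two parts of Eq.~\eqref{eq:41} are visible in $\delta g_{00}$. Gravitons of equal helicity see the source displaced to $\pm i\vec a$, as in the Newman-Janis construction of the classical field \cite{nj,aho}. Gravitons of opposite helicity see it spread over the ring. The quantum correction for Kerr is therefore not the complex shift of the one for Schwarzschild.

We can also see where the description by a metric ends. Let $K_{\rm geo}$ be the value of $K$ implied by geodesic motion in Eq.~\eqref{eq:metric}. From Eq.~\eqref{eq:thr},
\begin{equation}
K-K_{\rm geo}=2ip^3\Big[\frac{48}{5}J_1(B)\cos\chi-\frac{16}{15}J_3(B)\cos3\chi\Big]+O(p^4).
\label{eq:nongeo}
\end{equation}
For $a=0$ the difference begins with $\frac{712}{105}p^4$. The lower orders have already fixed the metric, so no other stationary metric can remove these terms. That the box diagrams cannot be absorbed in a metric at general velocity was observed in \cite{kk}. We find that they can be absorbed through order $v^2$, and that the first failure is at order $v^3$ for Kerr and $v^4$ for Schwarzschild.

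\section{Higher orders in spin}

From fifth order on, $({\bf e}\cdot\beps)^4e^X$ has a spurious pole at ${\bf e}\cdot\beps=0$, and a local completion is needed. The all-spin amplitude of Cangemi et al.\ \cite{ccjops} is one. Matching to the Teukolsky equation adds further contact terms, which depend on the horizon \cite{bgkv,bcpss}. Equations \eqref{eq:main} and \eqref{eq:metric} should therefore not be used beyond fourth order. However, the argument of Section 4 used only locality, and it has two consequences at every order.

First, any given completion determines the metric by elementary algebra. Let $F_{\rm op}$ be its opposite helicity spin factor and $\bar F_{\rm eq}$ the mean of its two equal helicity factors. With $x=x_1$ and $v=p/\sigma$ we have
\[
x_2=\sigma(x-ivn_y),\qquad W=\sigma(1-x^2)(1+vU),\qquad U=\tfrac12(\bar\xi_1+1/\bar\xi_1).
\]
Equation \eqref{eq:master} becomes
\begin{equation}
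K=\av{\frac{\sigma^{-2}\bar F_{\rm eq}+\sigma^2(1-x^2)^4(1+vU)^4F_{\rm op}}{x^2\,(x-ivn_y)^2}} .
\end{equation}
One expands to order $v^2$, averages over $\phi$ and applies Eq.~\eqref{eq:mom}.

Second, part of $K$ does not depend on the completion. The spin factors of \cite{ccjops} differ from Eq.~\eqref{eq:compton} by terms of order $x_1^2$. Contact terms have no pole at $x_1=0$, so adding them preserves this property. At each order in spin, the part of the numerator that is even in $n_x$ is a polynomial in $x_1$ and $x_2$. As shown in Appendix B, only the monomials $1$ and $x_1x_2$ have averages that contain $\rho$ explicitly, and their coefficients are unaffected by terms of order $x_1^2$. Hence, order by order in spin,
\begin{equation}
K=\rho\,\Lambda+(\text{a rational function of $\sigma$ and $p$}),
\end{equation}
and $\Lambda$ may be computed from the exponentials.

Appendix B also shows that the first two terms of Eq.~\eqref{eq:fj} give the explicit $\rho$ dependence for every $j$. The sum over harmonics is then done with
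\[
\sum_{j=-\infty}^\infty i^jJ_j(B)\,e^{-ij\chi}\,C_j(n\rho)=\cosh(n\rho+\E),
\]
where a factor $j^2$ is produced by $-\partial_\chi^2$. The result, valid to all orders in spin, is
\begin{align}
p^3\Lambda={}&4p\sinh(4\rho+\E)-\sigma\cosh(4\rho+\E)-\sigma\cosh(\vec a\cdot\vec q)\nonumber\\
&+\E\sinh(3\rho+\E)+B^2\sin^2\!\chi\,\cosh(3\rho+\E).
\label{eq:Lambda}
\end{align}

\section{Discussion of the metric and the amplitude}

Several limits can be compared with Feynman diagram calculations. For $a=0$, Eqs.~\eqref{eq:probe} and \eqref{eq:fj} give
\begin{equation}
K=\big[2(2\sigma^2-1)^2A\big]'-\frac{138\sigma^2-31}{15}.
\end{equation}
The second term is the operator $138T_{\mu\nu}T^{\mu\nu}-31T^2$ of Khriplovich and Kirilin. The first has the expansion $\frac23[23+\frac{524}{5}(\sigma-1)+\ldots]$, which is their irreducible box contribution (Eqs.~(46) and (35) of \cite{kk}).

With spin, the threshold spin-orbit term $\frac{64}{5}p\,\E$ and the spin-spin term \eqref{eq:ss} agree with Holstein and Ross \cite{hr}. Equation \eqref{eq:ss} does not agree with the earlier spin-spin result of \cite{kir1}, and we have not traced the difference. The Lense-Thirring coefficient of \cite{kk} is $193/5$ rather than $96/5$. It was obtained by superposing spinless elements, each interacting as a free particle. Since both gravitons attach to the source, such a superposition need not describe a bound body.

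Our metric coefficients differ from those of \cite{bdh} because the quantity defined is different. In units of $G^2M\hbar/(\pi r^3)$, the spinless $\delta g_{00}$ is $62/15$ for the diagrams of \cite{bdh} and $107/15$ for those of \cite{kk}. Adding the remaining box contribution to the latter gives $107/15-46/3=-41/5$. Our $\delta g_{\mu\nu}$ includes the fluctuations of the test body's own field, and it is not the expectation value of the metric operator in any chosen gauge. It is nevertheless independent of the test mass.

Through fourth order in spin, the classical amplitude at order $G^2$ is unchanged when $\vec a_i$ is shifted along $\vec q$ \cite{ahh3,bklrt}. The Bessel sum in Eq.~\eqref{eq:main} has this symmetry, since it contains only $\vec a_i\times\vec q$. The equal helicity term does not, and $A'$ is negative for all $\sigma\ge1$. The symmetry is thus broken by the quantum correction at every velocity, starting at second order in spin.

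Finally, we have kept only graviton loops. Other massless fields add their own vacuum polarization \cite{frob}. We have also expanded in $G$ at fixed $a$. For a black hole with $a\le GM$, the term of order $a^n$ is no larger than uncalculated terms of relative order $(GM/r)^n$, from which it is distinguished by its dependence on the spin. The results describe the far field and say nothing about the region near the horizon.

\section*{Appendix A - the angular integral with two spins}

Introduce the spinor $\lambda=(\lambda_0,\lambda_1)=(e^{-i\phi/2}\cos\frac\theta2,\;e^{i\phi/2}\sin\frac\theta2)$. Then
\begin{equation}
\beps=\big(\lambda_0^2-\lambda_1^2,\ i(\lambda_0^2+\lambda_1^2),\ -2\lambda_0\lambda_1\big),\qquad \xi_1=\lambda_1/\lambda_0 .
\end{equation}
Rotate the frame about the $x$ axis so that its polar axis is ${\bf e}_\gamma=(0,-\sin\gamma,\cos\gamma)$. The same formulas then hold with $\lambda$ replaced by $e^{i\gamma\Sigma/2}\lambda$, where $\Sigma$ is the first Pauli matrix. With $\kappa=e^{i\beta\Sigma/2}\lambda$ we have $\xi_2=\kappa_1/\kappa_0$, and
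\begin{equation}
W^4\xi_1^{\,j}\bar\xi_2^{\,k}=256\,\lambda_0^{4-j}\lambda_1^{4+j}\,\bar\kappa_0^{4-k}\bar\kappa_1^{4+k}.
\label{eq:mono}
\end{equation}
This is smooth on the sphere for $|j|,|k|\le4$.

The two denominators carry the same sign of $i0$, so they can be combined with a Feynman parameter $\alpha$. The substitution $\alpha=\sin\gamma/[\sin\gamma+\sin(\beta-\gamma)]$ makes $(1-\alpha){\bf e}_1+\alpha{\bf e}_2$ parallel to ${\bf e}_\gamma$, and gives
\begin{equation}
\frac1{(x_1\pm i0)^2(x_2\pm i0)^2}=\frac6{\sin^3\!\beta}\int_0^\beta d\gamma\,
\frac{\sin\gamma\,\sin(\beta-\gamma)}{({\bf e}_\gamma\cdot{\bf n}\pm i0)^4}.
\label{eq:feyn}
\end{equation}
With $\av{x^{-4}}=-1/3$ this gives Eq.~\eqref{eq:A}. The same substitution for simple poles gives
\begin{equation}
\dav{x_1x_2}=\frac1{\sin\beta}\int_0^\beta d\gamma\,\av{x^{-2}}=-A .
\label{eq:A2}
\end{equation}

At fixed $\gamma$ let $\nu=e^{i\gamma\Sigma/2}\lambda$, so that $\lambda=e^{-i\gamma\Sigma/2}\nu$ and $\bar\kappa=e^{-i(\beta-\gamma)\Sigma/2}\bar\nu$. By Eq.~\eqref{eq:R}, the right side of Eq.~\eqref{eq:mono} is
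\[
256\sum_{l,l'}R_{jl}(-i\gamma)\,R_{kl'}(-i(\beta-\gamma))\;\nu_0^{4-l}\nu_1^{4+l}\,\bar\nu_0^{4-l'}\bar\nu_1^{4+l'} .
\]
The average over the azimuth about ${\bf e}_\gamma$ sets $l'=l$. Since $2|\nu_{0,1}|^2=1\pm{\bf e}_\gamma\cdot{\bf n}$, the polar average then gives $w_l$. For $l=0,\ldots,4$ the even parts of $(1+x)^{4-l}(1-x)^{4+l}$ are
\begin{gather*}
1-4x^2+6x^4-4x^6+x^8,\qquad 1-2x^2+2x^6-x^8,\\
1+4x^2-10x^4+4x^6+x^8,\qquad 1+14x^2-14x^6-x^8,\\
1+28x^2+70x^4+28x^6+x^8,
\end{gather*}
and Eq.~\eqref{eq:mom} gives Eq.~\eqref{eq:w}. Setting $\beta=i\rho$ and $\gamma\to i\gamma$ yields Eq.~\eqref{eq:fjk}. The symmetry $f_{-j,-k}=f_{jk}$ follows from $R_{-j,-l}=R_{jl}$.

\section*{Appendix B - details for a spinless test body}

For real $\beta$ one has $W=\sigma-x_1x_2-in_x\sin\beta$ and $|W|^2=(1-x_1^2)\,c$, where $c\equiv1-x_2^2$. It follows that
\begin{equation}
Z\equiv\frac cW=\frac{\bar W}{1-x_1^2}=\sigma-\frac p2\Big(\xi_1+\frac1{\xi_1}\Big).
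\end{equation}
Because $f_{-j}=f_j$, we may replace $\xi_1^{\,j}$ by $\frac12(\xi_1^{\,j}+\xi_1^{-j})$. In terms of the Chebyshev polynomials $T_j$ this gives
\begin{equation}
f_j=\sum_kc_{jk}Y_k,\qquad T_j\Big(\frac{\sigma-Z}{p}\Big)\equiv\sum_kc_{jk}Z^k,\qquad
Y_k=\dav{c^k\,{\rm Re}\,W^{4-k}} .
\label{eq:cheb}
\end{equation}
The imaginary parts are odd in $n_x$ and have dropped out. The real parts are
\begin{align*}
{\rm Re}\,W&=\sigma-x_1x_2,\\
{\rm Re}\,W^2&=2\sigma^2-c-4\sigma x_1x_2+x_1^2(1+x_2^2),\\
{\rm Re}\,W^3&=4\sigma^3-3\sigma c-(12\sigma^2-3c)x_1x_2+3\sigma x_1^2(1+3x_2^2)-x_1^3x_2(3+x_2^2),\\
{\rm Re}\,W^4&=8\sigma^4-8\sigma^2c+c^2-(32\sigma^3-16\sigma c)x_1x_2\\
&\quad+x_1^2\big[8\sigma^2(1+5x_2^2)-2c(1+3x_2^2)\big]-16\sigma x_1^3x_2(1+x_2^2)+x_1^4(1+6x_2^2+x_2^4).
\end{align*}

Monomials of odd total degree average to zero. Every even monomial other than $1$ and $x_1x_2$ cancels at least one of the two poles. We can then average over the azimuth about the other axis and use Eq.~\eqref{eq:mom}, which gives a polynomial in $\sigma$. For even total degree,
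\begin{equation}
\av{x_1x_2^n}=\frac\sigma{n+2},\qquad \av{x_1^2x_2^n}=\frac{1+n\sigma^2}{(n+1)(n+3)} .
\end{equation}
In the same way, with Eqs.~\eqref{eq:A} and \eqref{eq:A2},
\begin{equation}
\dav{c^n}=\omega_n',\qquad \dav{x_1x_2c^n}=-\omega_n,
\end{equation}
where $\omega_n$ is the sum of the first $n+1$ terms of $A+\sigma+\frac23\sigma^3+\frac8{15}\sigma^5+\frac{16}{35}\sigma^7$. Thus
\begin{align*}
Y_0&=8\sigma^4\omega_0'-8\sigma^2\omega_1'+\omega_2'+32\sigma^3\omega_0-16\sigma\omega_1+\tfrac1{15}(192\sigma^2+16),\\
Y_1&=4\sigma^3\omega_1'-3\sigma\omega_2'+12\sigma^2\omega_1-3\omega_2-\tfrac{32}{15}\sigma,\\
Y_2&=2\sigma^2\omega_2'-\omega_3'+4\sigma\omega_2-\tfrac{32}{15},\\
Y_3&=\sigma\omega_3'+\omega_3,\qquad Y_4=\omega_4' .
\end{align*}
Collecting terms, $Y_k=[T_{4-k}(\sigma)A]'+y_k$, with
\begin{gather*}
y_0=\tfrac1{15}(31-138\sigma^2),\qquad y_1=8\sigma^3-\tfrac{122}{15}\sigma,\qquad y_2=4\sigma^4+4\sigma^2-\tfrac{47}{15},\\
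y_3=\tfrac{16}5\sigma^5+\tfrac83\sigma^3+2\sigma,\qquad y_4=\tfrac{16}5\sigma^6+\tfrac83\sigma^4+2\sigma^2+1 .
\end{gather*}
The sums $r_j=\sum_kc_{jk}y_k$ are those of Eq.~\eqref{eq:rj}.

For the terms containing $A$, write $T_{4-k}(\sigma)=\frac12\sum_\pm e^{\pm4\rho}Z_\pm^k$ with $Z_\pm=e^{\mp\rho}$. At these points $(\sigma-Z_\pm)/p=\pm1$, where $T_j$ has the value $(\pm1)^j$ and the slope $j^2(\pm1)^{j+1}$. Therefore
\begin{equation}
\sum_kc_{jk}T_{4-k}=C_j(4\rho),\qquad
\sum_kc_{jk}T_{4-k}'=\big[C_j(4\rho)\big]'+\frac{j^2}{p^2}C_j(3\rho),
\label{eq:sums}
\end{equation}
which establishes Eq.~\eqref{eq:fj}.

Near $x_1=x_2=0$ we have $|W|=1+O(x_1^2,x_2^2)$. For every $k\ge0$, with $T_{-n}=T_n$, this gives
\[
c^k\,{\rm Re}\,W^{4-k}=T_{4-k}(\sigma)-x_1x_2\,T'_{4-k}(\sigma)+O(x_1^2,x_2^2).
\]
Equation \eqref{eq:sums} thus supplies the coefficients of $1$ and $x_1x_2$ for all $j$, as was needed in Section 7.

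The two appendices check each other. The leading term of Eq.~\eqref{eq:fjk} at small $\rho$ is
\[
f_j\simeq\Big(\frac\rho2\Big)^j\sum_{l=0}^jw_l\binom{4+j}{j-l}\binom4l\frac{6\,(l+1)!\,(j-l+1)!}{(j+3)!} .
\]
For $j=0,\ldots,4$ the coefficient of $\rho^j$ is $\frac{128}{15},\ \frac{64}5,\ \frac{32}5,\ \frac{16}{15},\ -\frac{16}{35}$. These are the leading terms of Eq.~\eqref{eq:thr}, where they emerge only after all lower powers of $p$ have cancelled.

\section*{Appendix C - useful integrals}

The averages of $e^{-i\vec q\cdot\vec R}$ over the ring, the disk and the weighted disk of Section 6 are $J_0(B)$, $2J_1(B)/B$ and $8J_2(B)/B^2$. The Fourier transform of $\log\vec q^{\,2}$ is $-1/(2\pi r^3)$. Order by order in $a$ we therefore have
\begin{align}
\int\frac{d^3q}{(2\pi)^3}e^{i\vec q\cdot\vec r}\,\cosh(\vec a\cdot\vec q)\log\vec q^{\,2}&=-\frac{\Psi}{2\pi},\nonumber\\
\int\frac{d^3q}{(2\pi)^3}e^{i\vec q\cdot\vec r}\,\frac{2^nn!\,J_n(B)}{B^n}\log\vec q^{\,2}&=-\frac{\Phi_n}{2\pi},\qquad n=0,1,2,
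\end{align}
and each factor $i\vec B$ becomes $\vec D$. At large distance
\begin{align}
r^3\Psi&=1-\frac{3a^2}{2r^2}(5\mu^2-1)+\frac{15a^4}{8r^4}(21\mu^4-14\mu^2+1)+\ldots,\nonumber\\
r^3\Phi_n&=1+\frac{3a^2}{4r^2}\,\frac{3-5\mu^2}{n+1}+\frac{15a^4}{32r^4}\,\frac{15-70\mu^2+63\mu^4}{(n+1)(n+2)}+\ldots .
\end{align}

\end{document}
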